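\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pp}{\mathbf P}
\newcommand{\x}{\mathfrak x}
\newcommand{\y}{\mathfrak y}
\newcommand{\Mone}{\mathcal M_1}
\newcommand{\fct}{\mathrm{fct}}
\newcommand{\dM}{d_{\mathrm{MGP}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{\Large The space of marked metric measure spaces\\ is homeomorphic to Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

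{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60B05, 57N20 (Primary) 54C55, 53C23 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Marked metric measure space, Gromov-weak topology, box distance, genealogical tree, absolute retract, Hilbert space.}}

\begin{abstract}\noindent
An $I$-marked metric measure space consists of a complete separable metric space $X$ and a probability measure on $X\times I$, where $I$ is a fixed Polish space. Depperschmidt, Greven and Pfaffelhuber proved that the space $\M^I$ of these objects is Polish in the marked Gromov-weak topology.

We show that $\M^I$ is homeomorphic to the Hilbert space $\ell^2$ for every non-empty $I$. So are its subspaces of tree-like and of ultrametric spaces, with or without the requirement that a mark function exists. If $I$ is a point, the result for $\M^I$ answers a question of Kazukawa, Nakajima and Shioya. We also constrain the distribution of marks to lie in a set $A$, and characterize the sets $A$ for which the resulting space is $\ell^2$ or an $\ell^2$-manifold.
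\end{abstract}

\section{Introduction}
Random trees and genealogies are commonly treated as random points in a space of \emph{metric measure spaces}. Such a space was introduced by Gromov \cite[Chapter 3$\frac12$]{Gro99}, who equipped it with the \emph{box distance}. Greven, Pfaffelhuber and Winter \cite{GPW09} defined the \emph{Gromov-weak topology} through the laws of finite samples and proved that it is Polish. L\"ohr \cite{Loe13} showed that the two topologies agree. In population models the distances are genealogical, so the states are \emph{ultrametric} spaces \cite{GPW13}. Other dynamics take values in \emph{tree-like} spaces \cite{EW06}.

To record types or locations of individuals, Depperschmidt, Greven and Pfaffelhuber \cite{DGP11} introduced the space $\M^I$ of \emph{marked metric measure spaces} (mmm-spaces). Their Theorem~2 states that $\M^I$ is Polish. It is the basis for the construction of tree-valued dynamics with mutation and selection \cite{DGP12}. Kliem and L\"ohr \cite{KL15} proved that the non-closed subspace on which marks are a function of the individual is Polish as well.

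It is natural to ask \emph{which} Polish spaces these are. In the unmarked case, Kazukawa, Nakajima and Shioya \cite{KNS24} proved that the space is contractible, locally path connected and nowhere locally compact. They asked whether it is homeomorphic to $\ell^2$ \cite[Question~5.1]{KNS23}. Recently, Ishiki \cite{Ish26} solved the analogous problem for compact metric spaces without a measure, under the Gromov-Hausdorff distance. To our knowledge the question for measure spaces has remained open.

Here we show that $\M^I$ is homeomorphic to $\ell^2$ for every $I$, and that the same holds for its tree-like, ultrametric and functionally marked subspaces (Theorem~\ref{T1}). We prove an extension theorem in which the distribution of marks is prescribed (Theorem~\ref{T2}), and we use it to identify the subspaces defined by a constraint on this distribution (Theorem~\ref{T3}).

Our treatment of $\M^I$ shares its outline with \cite{Ish26}. One takes spectral coordinates of a distance operator (see also \cite{MOS20}) modulo an orthogonal group, applies theorems of Antonyan and Hanner, and then verifies Toru\'nczyk's criterion by multiplying with small equilateral spaces. The approximations in \cite{Ish26} control all distances in a compact space uniformly. That is not possible here, since the spaces may be unbounded and sets of small mass are invisible to the topology. We instead recover distances as $L^p$-norms, with $p$ adapted to the spectral error. Trees need a different construction, because convex combinations of tree metrics are in general not tree metrics.

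\section{Main results}
For a Polish space $E$, let $\Mone(E)$ be the space of Borel probability measures on $E$ with the weak topology. A non-empty metrizable space $Y$ is an \emph{absolute retract} (AR) if every continuous map $C\to Y$, defined on a closed subset $C$ of a metrizable space $Z$, extends continuously to $Z$. It is an \emph{absolute neighbourhood retract} (ANR) if every such map extends to a neighbourhood of $C$. By Dugundji's theorem \cite{Dug51}, $\Mone(E)$ is an AR. An \emph{$\ell^2$-manifold} is a separable metrizable space that is locally homeomorphic to $\ell^2$. We write $\cong$ for ``is homeomorphic to''.

Throughout, the mark space $(I,r_I)$ is non-empty, complete and separable. We assume $r_I\le1$, which does not affect any of the topologies.

\subsection{Spaces of mmm-spaces}
We first recall the setting of \cite{DGP11}.

\begin{definition}[mmm-spaces]
An \emph{mmm-space} $(X,r,\mu)$ consists of a complete separable metric space $(X,r)$ and $\mu\in\Mone(X\times I)$. We write $\mu_X$ for the first marginal and call $\operatorname{supp}\mu_X$ the \emph{support}. Two mmm-spaces are identified if an isometry between their supports, acting trivially on $I$, maps one measure to the other. The set of classes is $\M^I$. For $\x\in\M^I$, let $\pi_2(\x)\in\Mone(I)$ be the second marginal of $\mu$, and let $\nu^\x$ be the law of
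\[
\big((r(x_k,x_l))_{k<l},(u_k)_{k\ge1}\big),\qquad (x_k,u_k)\text{ independent with law }\mu .
\]
The \emph{marked Gromov-weak topology} is the topology induced by $\x\mapsto\nu^\x$.
\end{definition}

By \cite[Proposition~3.7]{DGP11}, this topology is metrized by the \emph{marked Gromov-Prohorov metric} $\dM$. This is the infimum of the Prohorov distances of the two measures on $Z\times I$, taken over isometric embeddings of both spaces into a common space $Z$.

\begin{definition}[Trees, genealogies and mark functions]
Let $\T^I$ be the set of $\x\in\M^I$ whose support is \emph{tree-like}, i.e.\ satisfies
\begin{equation}\label{eq:four}
r(x_1,x_2)+r(x_3,x_4)\le\max\{r(x_1,x_3)+r(x_2,x_4),\,r(x_1,x_4)+r(x_2,x_3)\}.
\end{equation}
Let $\U^I\subseteq\T^I$ be the set of $\x$ with ultrametric support. A subscript $\fct$ indicates the subspace on which $\mu(dx,du)=\mu_X(dx)\,\delta_{\kappa(x)}(du)$ for some measurable $\kappa:X\to I$. We call
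\begin{equation}\label{eq:six}
\M^I,\quad \T^I,\quad \U^I,\quad \M^I_\fct,\quad \T^I_\fct,\quad \U^I_\fct
\end{equation}
the six \emph{state spaces}.
\end{definition}

\begin{remark}[The state spaces are Polish]\label{rem:polish}
For $\M^I$ this is \cite[Theorem~2]{DGP11}, and for $\M^I_\fct$ it is \cite[Theorem~2.2]{KL15}. Moreover, $\T^I$ and $\U^I$ are closed in $\M^I$, since each is defined by requiring that $\nu^\x$ be carried by a certain closed set.
\end{remark}

\noindent{\bf Outline:} Section~\ref{ss:type} states the classification of the state spaces, and Section~\ref{ss:marks} its refinement for prescribed marks. In Section~\ref{s:AR} we show that $\M^I$, $\T^I$ and $\U^I$ are absolute retracts. Theorem~\ref{T2} is proved in Section~\ref{ss:pT2}, and Theorems~\ref{T1} and~\ref{T3} in Section~\ref{ss:pT13}.

\subsection{The topological type}\label{ss:type}

\begin{theorem}[The state spaces are Hilbert spaces]\label{T1}
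For every non-empty Polish space $I$, each of the six spaces in \eqref{eq:six} is homeomorphic to $\ell^2$.
\end{theorem}

In particular, the state spaces are homogeneous and locally contractible, and their topological type does not depend on $I$.

\begin{remark}[Connection to the box topology]
If $\#I=1$, then $\M^I$ is Gromov's space of metric measure spaces with the box topology \cite{Loe13}. Hence Question~5.1 of \cite{KNS23} has a positive answer. Since $\ell^2\setminus\{0\}\cong\ell^2$ \cite{Kle53}, the complement of the one-point space is contractible and locally contractible. This settles Question~5.2 of \cite{KNS23} for the box topology.
\end{remark}

\subsection{Prescribing the distribution of marks}\label{ss:marks}
In a spatial model, the mark contains a location whose distribution is often fixed in advance. This leads us to study the continuous map $\pi_2$. The next result says that $\pi_2$ is a \emph{soft} map on each state space.

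\begin{theorem}[Extension with prescribed marks]\label{T2}
Let $\Sp$ be one of the spaces in \eqref{eq:six}, and let $C$ be a closed, possibly empty, subset of a metrizable space $Z$. Let $f:C\to\Sp$ and $g:Z\to\Mone(I)$ be continuous with $\pi_2\circ f=g|_C$. Then $f$ has a continuous extension $F:Z\to\Sp$ with $\pi_2\circ F=g$.
\end{theorem}

\begin{theorem}[State spaces with constrained marks]\label{T3}
Let $\Sp$ be one of the spaces in \eqref{eq:six}. For $\emptyset\ne A\subseteq\Mone(I)$, put $\Sp_A:=\{\x\in\Sp:\pi_2(\x)\in A\}$.
\begin{enumerate}
\item $\Sp_A$ is an $\ell^2$-manifold iff $A$ is a Polish ANR. In this case $\Sp_A\cong A\times\ell^2$.
\item $\Sp_A\cong\ell^2$ iff $A$ is a Polish AR.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope of Theorem~\ref{T3}]
The second assertion applies to every non-empty convex $G_\delta$-set $A$. In particular, every fibre of $\pi_2$ is homeomorphic to $\ell^2$. We do not prove that the homeomorphism in the first assertion can be chosen with first component $\pi_2$.
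\end{remark}

\section{Extension properties of the marked Gromov-weak topology}\label{s:AR}
After two preparatory lemmas, we treat $\M^I$ in Section~\ref{ss:spectral}. In Sections~\ref{ss:heights} and~\ref{ss:trees} we pass to $\T^I$ and $\U^I$.

\subsection{Models and a criterion for absolute retracts}

\begin{definition}[Models]
A \emph{model} $(\Omega,\Pp,r,\kappa)$ consists of a probability space, a jointly measurable and separable pseudo-metric $r$ on $\Omega$, and a measurable map $\kappa:\Omega\to I$. Let $X$ be the completion of the metric quotient of $\Omega$. The image of $\Pp$ in $X\times I$ defines an element $[\Pp,r,\kappa]\in\M^I$. After discarding a null set, we assume that all open balls $B_\varepsilon(\omega)$ have positive measure.
\end{definition}

Every $\x$ has a model with $\Omega\subseteq X\times I$. The constructions below are written in terms of models. They commute with pulling back along the measure-preserving map $\Omega\to X\times I$, and therefore depend only on $\x$.

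\begin{lemma}[Convergence of models]\label{l:models}\leavevmode
\begin{enumerate}
\item Let $(\Omega,w_j\Pp,r_j,\kappa_j)$, $j\in\N\cup\{\infty\}$, be models, where $w_j$ is a probability density and $r_j$ need only be a separable pseudo-metric on $\{w_j>0\}$. Suppose that $w_j\to w_\infty$ in $L^1(\Pp)$, and that $r_j\to r_\infty$ and $\kappa_j\to\kappa_\infty$ in probability under $\Pp^{\otimes2}$ and $\Pp$. Then $[w_j\Pp,r_j,\kappa_j]\to[w_\infty\Pp,r_\infty,\kappa_\infty]$.
\item If $\x_j\to\x$, there are models $(\Omega,\Pp,r_j,\kappa_j)$ of $\x_j$ and $(\Omega,\Pp,r,\kappa)$ of $\x$, and maps $\xi_j,\xi$ from $\Omega$ into a separable subset of $\ell^\infty$, such that
\[
r_j(\omega,\omega')=\|\xi_j(\omega)-\xi_j(\omega')\|,\qquad r(\omega,\omega')=\|\xi(\omega)-\xi(\omega')\|,
\]
and $(\xi_j,\kappa_j)\to(\xi,\kappa)$ pointwise. We call these \emph{coupled models}. The $r_j$-balls satisfy
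\begin{equation}\label{eq:balls}
\liminf_{j\to\infty}\Pp(B^j_\varepsilon(\omega))\ge\Pp(B_\varepsilon(\omega))>0 .
\end{equation}
\item If $|r-r'|\le c$, then $\dM([\Pp,r,\kappa],[\Pp,r',\kappa])\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By dominated convergence, integrals of bounded continuous functions of finitely many distances and marks converge.

2. By \cite[Lemma~3.4 and Proposition~3.7]{DGP11}, all spaces embed into one complete separable space $Z$ such that the measures converge weakly on $Z\times I$. Embed $Z$ isometrically into $\ell^\infty$ and apply Skorohod's representation theorem. Fatou's lemma gives \eqref{eq:balls}.

3. Glue $(\Omega,r)$ to $(\Omega,r')$ with the distance $c+\inf_\eta(r(\omega,\eta)+r'(\eta,\omega'))$, and use the diagonal coupling.
\end{proof}

The next lemma is a form of Hanner's domination theorem \cite[Section~7]{Han51}. We include its short proof.

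\begin{lemma}[Domination criterion]\label{l:hanner}
Let $(S,d)$ be a non-empty metric space. Suppose that for each $n\in\N$ there are an AR $Y_n$ and continuous maps $\alpha_n:S\to Y_n$, $\beta_n:Y_n\to S$ and $H_n:S\times[0,1]\to S$ with $H_n(\cdot,0)=\mathrm{id}$ and $H_n(\cdot,1)=\beta_n\alpha_n$. Suppose also that
\begin{equation}\label{eq:hanner}
H_{n_j}(x_j,s_j)\to x\quad\text{whenever } n_j\to\infty,\ x_j\to x,\ s_j\in[0,1].
\end{equation}
Then $S$ is an AR.
\end{lemma}

\begin{proof}
Let $C\neq\emptyset$ be closed in a metric space $Z$, and let $f:C\to S$ be continuous. Extend $\alpha_nf$ to $g_n:Z\to Y_n$ and put $G_n:=\beta_ng_n$. As $Y_n$ is an AR, there is a homotopy from $g_n$ to $\alpha_nG_{n+1}$ which equals $\alpha_nH_{n+1}(f(c),s)$ on $C\times[0,1]$. Compose it with $\beta_n$ and continue with $H_n(G_{n+1}(z),1-s)$. This is a homotopy from $G_n$ to $G_{n+1}$ whose values at $c\in C$ have the form $H_n(H_{n+1}(f(c),s),s')$. Placing it on $[n,n+1]$, we obtain a continuous $\Gamma:Z\times[1,\infty)\to S$. By \eqref{eq:hanner}, $\Gamma(c_j,t_j)\to f(c)$ whenever $c_j\to c$ in $C$ and $t_j\to\infty$.

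Let $V_n$ be the open set of all $z$ for which some $c\in C$ within distance less than $1/n$ satisfies $\max_{t\le n+1}d(\Gamma(z,t),\Gamma(c,t))<1/n$. Choose continuous $\psi_n:Z\to[0,1]$ equal to $1$ on $C$ and to $0$ outside $V_n$. Then $\tau:=1+\sum_n\psi_n$ is finite and continuous on $Z\setminus C$, and $\tau(z)\to\infty$ as $z$ tends to a point of $C$. If $n$ is the largest index with $\psi_n(z)>0$, then $z\in V_n$ and $\tau(z)\le n+1$. Hence $z\mapsto\Gamma(z,\tau(z))$, $z\notin C$, extends $f$ continuously.
\end{proof}

\subsection{Spectral approximation}\label{ss:spectral}
We use Antonyan's orbit space theorem (\cite[Theorem~8]{Ant90}; see also \cite{Ant23}). Let a compact metrizable group $G$ act continuously on a metrizable space $Y$. Assume that every continuous equivariant map from a closed invariant subset of a metrizable $G$-space into $Y$ has a continuous equivariant extension. Then $Y/G$ is an AR.

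The assumption holds for $Y=\Mone(E)$ if $G$ acts continuously on the Polish space $E$. Indeed, take any continuous extension $F$ and replace it by the Haar average $z\mapsto\int_G(g^{-1})_*F(gz)\,dg$.

\begin{proposition}[$\M^I$ is an AR]\label{p:M}
For every non-empty Polish space $I$, the space $\M^I$ is an AR.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:hanner}. For $n\in\N$, put $N:=n^2$, $E:=\R^N\times\R^N\times I$ and $G:=O(N)\times O(N)$. By the above,
\[
Y_n:=\big(\Mone(E)/G\big)\times[1,\infty)
\]
is an AR.

\medskip\noindent\emph{Step 1: The map $\alpha_n$.}
Given a model of $\x$, let $K$ be the integral operator on the real space $L^2(\Pp)$ with kernel $k:=r/(1+r)$. It is self-adjoint with Hilbert-Schmidt norm $\|K\|_\HS\le1$. Hence the positive operators
\[
K^+:=(K-\tfrac1n)_+,\qquad K^-:=(-K-\tfrac1n)_+
\]
have rank at most $N$. By the spectral theorem there are $a,b\in L^2(\Pp;\R^N)$ such that $K^+$ and $K^-$ have the kernels $\langle a(\omega),a(\omega')\rangle$ and $\langle b(\omega),b(\omega')\rangle$. We call $(a,b)$ \emph{coordinates} for the model.

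Regard $a$ as the operator $\R^N\to L^2(\Pp)$, $v\mapsto\langle a(\cdot),v\rangle$, so that $K^+=aa^*$. If also $K^+=\tilde a\tilde a^*$, then $a^*f\mapsto\tilde a^*f$ is an isometry between subspaces of $\R^N$, and it extends to an element of $O(N)$. The same holds for $b$. Thus coordinates are unique up to the action of $G$.

With $\lambda_i$ denoting the eigenvalues of $K$, put
\[
\delta_n(\x):=\|K-K^++K^-\|_\HS=\Big(\sum_i\big(|\lambda_i|\wedge\tfrac1n\big)^2\Big)^{1/2}\le1 .
\]
Define $p=p_n(\x)\ge1$ by
\begin{equation}\label{eq:p}
p^{-2p}=\delta_n(\x)\vee\tfrac1n .
\end{equation}
Let $\alpha_n(\x)$ be the pair consisting of the orbit of the law of $(a,b,\kappa)$ and the number $p_n(\x)$.

To prove continuity, note that for self-adjoint Hilbert-Schmidt operators $K,K'$ with eigenbases $(e_i),(e_l')$, and for $1$-Lipschitz $\phi$ with $\phi(0)=0$,
\begin{equation}\label{eq:HS}
\|\phi(K)-\phi(K')\|_\HS^2=\sum_{i,l}\big(\phi(\lambda_i)-\phi(\lambda_l')\big)^2\langle e_i,e_l'\rangle^2\le\|K-K'\|_\HS^2 .
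\end{equation}
Take coupled models for $\x_j\to\x$. Then $\|K_j-K\|_\HS\to0$. By \eqref{eq:HS}, $K_j^\pm\to K^\pm$ and $p_n(\x_j)\to p_n(\x)$. Polar decomposition gives $a_j=(K_j^+)^{1/2}V_j$ with contractions $V_j:\R^N\to L^2(\Pp)$. Every subsequence has a further subsequence along which $V_j$ converges weakly. Since $(K_j^+)^{1/2}$ converges in norm to the compact operator $(K^+)^{1/2}$, the $a_j$ then converge in $L^2$, and the limit $a$ satisfies $aa^*=K^+$. The same applies to $b_j$. Therefore:
\begin{equation}\label{eq:sub}
\begin{gathered}
\text{every subsequence has a further subsequence along which}\\
(a_j,b_j)\text{ converges a.s.\ to coordinates for the model of }\x.
\end{gathered}
\end{equation}
Hence $\alpha_n$ is continuous.

\medskip\noindent\emph{Step 2: The maps $\beta_n$ and $H_n$.}
For $p\ge1$, let $g_p:\R\to[0,p]$ be equal to $w/(1-w)$ on $[0,p/(1+p)]$ and constant on either side of this interval. It is $(1+p)^2$-Lipschitz, and $g_p(k)=r\wedge p$. For $z=(a,b,u)$ and $z'=(a',b',u')$ in $E$, put $W(z,z'):=\langle a,a'\rangle-\langle b,b'\rangle$. For $\zeta\in\Mone(E)$, set
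\[
r^{\zeta,p}(z,z'):=\big\|g_p(W(z,\cdot))-g_p(W(z',\cdot))\big\|_{L^p(\zeta)} .
\]
(Similar distances between rows of a kernel are used for graphons in \cite{LS10}.) This pseudo-metric is continuous on $E\times E$, hence separable. With the mark $u$ it defines $[\zeta,r^{\zeta,p},u]\in\M^I$, which depends only on $p$ and the orbit of $\zeta$. This defines $\beta_n$. It is continuous by Skorohod's theorem, bounded convergence and Lemma~\ref{l:models}(1).

Let $\hat k$ be the kernel of $K^+-K^-$, and let $p=p_n(\x)$. Then $\beta_n\alpha_n(\x)=[\Pp,\hat r,\kappa]$, where
\[
\hat r(\omega,\omega'):=\big\|g_p(\hat k(\omega,\cdot))-g_p(\hat k(\omega',\cdot))\big\|_{L^p(\Pp)} .
\]
Put $H_n(\x,s):=[\Pp,(1-s)r+s\hat r,\kappa]$. This map is continuous by \eqref{eq:sub}, bounded convergence and Lemma~\ref{l:models}(1).

\medskip\noindent\emph{Step 3: Verification of \eqref{eq:hanner}.}
We compare $\hat r$ with
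\[
D(\omega,\omega'):=\big\|r(\omega,\cdot)\wedge p-r(\omega',\cdot)\wedge p\big\|_{L^p(\Pp)} .
\]
We have $|\hat r-D|(\omega,\omega')\le e(\omega)+e(\omega')$, where $e(\omega):=\|g_p(\hat k(\omega,\cdot))-g_p(k(\omega,\cdot))\|_{L^p(\Pp)}$. Since $g_p$ takes values in $[0,p]$ and is $(1+p)^2$-Lipschitz,
\[
\int e^p\,d\Pp\le p^{p-1}(1+p)^2\,\|\hat k-k\|_{L^1(\Pp^{\otimes2})}\le p^{p}(1+p)^2\,\delta_n(\x).
\]
By \eqref{eq:p} and $(1+p)^{1/p}\le2$, this gives
\begin{equation}\label{eq:err}
\|e\|_{L^1(\Pp)}\le\|e\|_{L^p(\Pp)}\le4/p .
\end{equation}
The triangle inequality, and restriction of the integral defining $D$ to $B_\varepsilon(\omega)$, give
\begin{equation}\label{eq:D}
\big(r(\omega,\omega')\wedge p-2\varepsilon\big)\,\Pp(B_\varepsilon(\omega))^{1/p}\le D(\omega,\omega')\le r(\omega,\omega').
\end{equation}

Now take coupled models for $\x_j\to\x$, and let $n_j\to\infty$. By \eqref{eq:HS},
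\[
\delta_{n_j}(\x_j)\le\delta_{n_j}(\x)+\|K_j-K\|_\HS\to0,
\]
so $p_{n_j}(\x_j)\to\infty$. By \eqref{eq:balls} and \eqref{eq:D}, $D_j\to r$ pointwise. By \eqref{eq:err}, $\hat r_j\to r$ in probability. As also $r_j\to r$, Lemma~\ref{l:models}(1) yields \eqref{eq:hanner}.
\end{proof}

\subsection{Height functions}\label{ss:heights}
A symmetric function $m:\Omega^2\to\R$ is a \emph{merge function} if
\[
m(\omega,\omega'')\le\max\{m(\omega,\omega'),m(\omega',\omega'')\}\qquad\text{for all }\omega,\omega',\omega''.
\]
One should think of the height at which two ancestral lines meet. The maximum of two merge functions is a merge function. Moreover,
\[
d_m(\omega,\omega'):=2m(\omega,\omega')-m(\omega,\omega)-m(\omega',\omega')
\]
is a pseudo-metric satisfying \eqref{eq:four}. Indeed, $d_m\ge0$ because $m(\omega,\omega)\le m(\omega,\omega')$. In \eqref{eq:four} the diagonal terms cancel, which leaves the usual four-point inequality for ultrametrics, up to an additive constant. The triangle inequality is the case $x_3=x_4$ of \eqref{eq:four}.

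We call $h:\Omega\to\R$ a \emph{height function} for $r$ if
\[
m^h(\omega,\omega'):=\tfrac12\big(r(\omega,\omega')+h(\omega)+h(\omega')\big)
\]
is a merge function. Then $d_{m^h}=r$, and $h$ is $1$-Lipschitz. For an ultrametric, $h=0$ is a height function. On a subset of an $\R$-tree, $h=-r(o,\cdot)$ is a height function for each point $o$ of the tree, since $-m^h$ is the Gromov product based at $o$. We choose $o$ as a barycentre.

\begin{lemma}[Canonical heights]\label{l:height}
One can assign to each $\x\in\T^I$ a height function $h$ on its support such that $h_j\to h$ in probability, for all coupled models of a convergent sequence $\x_j\to\x$ in $\T^I$.
\end{lemma}

\begin{proof}
Let $X\subseteq\ell^\infty$ be the support. Its injective hull $\mathcal T$ is a complete $\R$-tree \cite{Dre84}. By \cite{Isb64} we may assume $X\subseteq\mathcal T\subseteq\ell^\infty$, and there is a $1$-Lipschitz retraction $\pr:\ell^\infty\to\mathcal T$. With $\varphi(s):=\sqrt{1+s^2}$, put
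\[
\Psi(z):=\int\big(\varphi(\|z-y\|)-\varphi(\|y\|)\big)\,\mu_X(dy),\qquad z\in\ell^\infty .
\]
The integrand is bounded in absolute value by $\|z\|$, is $1$-Lipschitz in $z$, and is $2$-Lipschitz in $y$. Clearly $\Psi(\pr z)\le\Psi(z)$. If $\mu_X(\|y\|\le L)\ge\frac34$ and $\|z\|\ge2L+1$, then
\begin{equation}\label{eq:coer}
\Psi(z)\ge\tfrac34(\|z\|-2L-1)-\tfrac14\|z\| .
\end{equation}
Along a unit speed geodesic in $\mathcal T$, the distance to $y\in X$ has the form $|s-s_0|+c$ with $c\ge0$. Since $\varphi'\ge0$ and $\varphi''>0$ on $[0,\infty)$, the function $\Psi$ is strongly convex along geodesics, uniformly on each ball of $\mathcal T$. Hence every minimizing sequence in $\mathcal T$ converges to the unique minimizer $o\in\mathcal T$, and $o$ also minimizes $\Psi$ over $\ell^\infty$. Put $h:=-\|o-\cdot\|$. Up to an additive constant, $\Psi|_{\mathcal T}$ does not depend on the embedding, so neither does $h$.

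Now consider coupled models, with corresponding $\Psi_j$ and $o_j$. By tightness, \eqref{eq:coer} holds for all $\Psi_j$ with the same $L$. As $\Psi_j(o_j)\le\Psi_j(0)=0$, the $o_j$ are bounded. Further,
\[
|\Psi_j(z)-\Psi(z)|\le2\int\|\xi_j-\xi\|\wedge\|z\|\,d\Pp\to0
\]
uniformly on bounded sets. Thus $\Psi(o_j)\to\Psi(o)$, and so $\Psi(\pr o_j)\to\Psi(o)$ as well. It follows that $\pr o_j\to o$, and that the non-negative function $\varphi(\|o_j-\xi\|)-\varphi(\|\pr o_j-\xi\|)$ tends to $0$ in $L^1(\Pp)$. Therefore $\|o_j-\xi_j\|\to\|o-\xi\|$ in probability.
\end{proof}

\subsection{Approximation by trees}\label{ss:trees}
We now associate a tree with an arbitrary mmm-space that carries an additional real mark. The minimax over paths used below is familiar from single linkage clustering and from Gromov's tree approximation \cite{Gro87}. Paths through the support would be unstable under adding small masses. We therefore let them run through $\ell^\infty$ and measure their height by a soft minimum.

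Let $(\Omega,\Pp,r,(\kappa,h))$ be a model of an element of $\M^{I\times\R}$, and let $\xi:\Omega\to\ell^\infty$ preserve distances. For $p\in[1,\infty)$, put
\begin{align*}
F_p(z)&:=-\frac1p\log\int\exp\Big(-p\big(h(\eta)\vee(-p)+\|z-\xi(\eta)\|\big)\Big)\,\Pp(d\eta),\\
m_p(\omega,\omega')&:=\inf_\gamma\,\max_{z\in\gamma}F_p(z),\qquad h_p(\omega):=m_p(\omega,\omega)=F_p(\xi(\omega)).
\end{align*}
The infimum runs over continuous paths $\gamma$ in $\ell^\infty$ from $\xi(\omega)$ to $\xi(\omega')$.

\begin{lemma}[Properties of $m_p$]\label{l:merge}\leavevmode
\begin{enumerate}
\item $m_p$ is a merge function which does not depend on $\xi$. It is $1$-Lipschitz in each variable, and $d_{m_p}\le r$.
\item Suppose that $\xi^j\to\xi$ pointwise and $h^j\to h$ in probability on a common probability space, and denote the corresponding objects by $m^j_p$ and $h^j_p$. If $p_j\to p<\infty$, then $m^j_{p_j}\to m_p$ and $h^j_{p_j}\to h_p$ in probability.
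\item If in the setting of 2.\ all $h^j$ are height functions and $p_j\to\infty$, then $m^j_{p_j}\to m^h$ and $h^j_{p_j}\to h$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Concatenating paths shows that $m_p$ is a merge function. As $F_p$ is $1$-Lipschitz, appending a straight segment gives the Lipschitz property. The straight segment from $\xi(\omega)$ to $\xi(\omega')$ gives
\begin{equation}\label{eq:upper}
2m_p(\omega,\omega')\le r(\omega,\omega')+h_p(\omega)+h_p(\omega').
\end{equation}
If $\tilde\xi$ is a second choice, then $\xi(\omega)\mapsto\tilde\xi(\omega)$ extends to a $1$-Lipschitz map $\theta:\ell^\infty\to\ell^\infty$, and $\tilde F_p\circ\theta\le F_p$. Hence $\tilde m_p\le m_p$, and equality follows by symmetry.

2. For $p$ in a compact subset of $[1,\infty)$, the integrand in $F_p(z)$ is a bounded Lipschitz function of $(p,h(\eta),\xi(\eta))$, uniformly in $z$. Hence $\exp(-p_jF^j_{p_j})\to\exp(-pF_p)$ uniformly on $\ell^\infty$. So $\sup_\gamma\min_\gamma$ of these functions converges for any fixed end points, to a positive limit. Taking logarithms and using the Lipschitz property in the end points proves the claim.

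3. We first show that $m_p\ge m^h$ if $h$ is a height function. Suppose that $F_p<c$ on a path $\gamma$ from $\xi(\omega)$ to $\xi(\omega')$. Then the open sets
\[
O_\eta:=\{z:h(\eta)+\|z-\xi(\eta)\|<c\},\qquad\eta\in\Omega,
\]
cover $\gamma$. As $h$ is $1$-Lipschitz, $\xi(\omega)\in O_\omega$ and $\xi(\omega')\in O_{\omega'}$. If $O_\eta$ meets $O_{\eta'}$, then $m^h(\eta,\eta')<c$. Since $\gamma$ is connected, a finite chain of intersecting sets joins $O_\omega$ to $O_{\omega'}$. Thus $m^h(\omega,\omega')<c$, as required.

Restricting the integral in $F_p$ to $B_\varepsilon(\omega)$, we get
\[
h(\omega)\le h_p(\omega)\le h(\omega)\vee(-p)+2\varepsilon-\tfrac1p\log\Pp(B_\varepsilon(\omega)).
\]
Together with \eqref{eq:balls}, this shows that $e_j:=h^j_{p_j}-h^j\to0$ in probability. Finally, by the lower bound and \eqref{eq:upper},
\[
0\le\big(m^j_{p_j}-m^{h^j}\big)(\omega,\omega')\le\tfrac12\big(e_j(\omega)+e_j(\omega')\big),
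\]
and $m^{h^j}\to m^h$ in probability.
\end{proof}

\begin{proposition}[$\T^I$ and $\U^I$ are ARs]\label{p:TU}
The spaces $\T^I$ and $\U^I$ are ARs.
\end{proposition}

\begin{proof}
Let $\Sp$ be one of these spaces. We apply Lemma~\ref{l:hanner} with $Y_n:=\M^{I\times\R}$, which is an AR by Proposition~\ref{p:M}. Define
\[
\alpha:\Sp\to\M^{I\times\R},\qquad[\Pp,r,\kappa]\mapsto[\Pp,r,(\kappa,h)],
\]
where $h$ is the canonical height if $\Sp=\T^I$, and $h=0$ if $\Sp=\U^I$. This map is continuous by Lemmas~\ref{l:models} and~\ref{l:height}. We shall construct maps $\beta_p:\M^{I\times\R}\to\Sp$, jointly continuous in their argument and in $p\in[1,\infty)$, such that
\begin{equation}\label{eq:back}
\beta_{p_j}\alpha(\x_j)\to\x\quad\text{whenever }\x_j\to\x\text{ in }\Sp\text{ and }p_j\to\infty .
\end{equation}
Then $\alpha_n:=\alpha$, $\beta_n$ and $H_n(\x,s):=\beta_{n/s}\alpha(\x)$, with $H_n(\x,0):=\x$, satisfy the assumptions of Lemma~\ref{l:hanner}.

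For $\Sp=\T^I$, let $\beta_p$ map $[\Pp,r,(\kappa,h)]$ to $[\Pp,d_{m_p},\kappa]$. The pseudo-metric $d_{m_p}$ is tree-like, and it is separable because $d_{m_p}\le r$. Continuity and \eqref{eq:back} follow from Lemmas~\ref{l:merge} and~\ref{l:models}(1).

For $\Sp=\U^I$, put
\[
w_t:=\Big(1-\frac{|h_p|+1/p}{t}\Big)_+,\qquad t>0.
\]
The integral $\int w_t\,d\Pp$ is continuous and non-decreasing in $t$, with limits $0$ and $1$. Hence there is a unique $t>0$ with $\int w_t\,d\Pp=e^{-t}$. On $\{w_t>0\}$ we have $h_p<t$. There, $2(m_p-t)_+$ is a pseudo-ultrametric, and it is bounded by $r$ because of \eqref{eq:upper}. Let $\beta_p$ map $[\Pp,r,(\kappa,h)]$ to
\[
\big[e^tw_t\Pp,\ 2(m_p-t)_+,\ \kappa\big]\in\U^I .
\]
In the situation of Lemma~\ref{l:merge}(2), the functions $t\mapsto\int w_t\,d\Pp-e^{-t}$ are strictly increasing and converge pointwise, so their zeros converge. Continuity now follows from Lemma~\ref{l:models}(1).

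In the situation of \eqref{eq:back}, Lemma~\ref{l:merge}(3) gives $h^j_{p_j}\to0$ and $2m^j_{p_j}\to r$ in probability. So $\int w^j_t\,d\Pp\to1$ for each $t>0$, and the zeros $t_j$ tend to $0$. The probability densities $e^{t_j}w^j_{t_j}$ are bounded by $e^{t_j}$ and hence tend to $1$ in $L^1$. Lemma~\ref{l:models}(1) gives \eqref{eq:back}.
\end{proof}

\section{Perturbations of mmm-spaces}
In this section we construct two perturbations. The first changes the marks and keeps the metric measure space. The second splits individuals and keeps the distribution of marks. For each $l\in\N$, fix a locally finite continuous partition of unity $(\chi_{l,i})_{i\in\N}$ on $I$ whose members have supports of diameter at most $2^{-l}$.

\subsection{Changing the marks}

\begin{lemma}[Re-marking]\label{l:remark}
There is a continuous map $R:\M^I\times\Mone(I)\to\M^I$ which leaves $(X,r,\mu_X)$ unchanged and satisfies $\pi_2(R(\x,\vartheta))=\vartheta$ and $R(\x,\pi_2(\x))=\x$.
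\end{lemma}

\begin{proof}
Let $\x$ be the class of $(X,r,\mu)$, and fix $l$. Put
\[
a_i:=\int\chi_{l,i}\,d\pi_2(\x),\quad b_i:=\int\chi_{l,i}\,d\vartheta,\quad c_i:=a_i\wedge b_i,\quad\varepsilon_l:=1-\sum_ic_i .
\]
Let $\mu_i$ be the $X$-marginal of $a_i^{-1}\chi_{l,i}(u)\mu(dx,du)$, and let $\vartheta_i:=b_i^{-1}\chi_{l,i}\vartheta$. Omitting terms of zero mass, define
\[
\mu^l:=\sum_ic_i\,\mu_i\otimes\vartheta_i+\frac1{\varepsilon_l}\Big(\sum_i(a_i-c_i)\mu_i\Big)\otimes\Big(\sum_i(b_i-c_i)\vartheta_i\Big).
\]
This measure has the marginals $\mu_X$ and $\vartheta$. For a fixed ambient space $X$, both $\mu^l$ and $\varepsilon_l$ are continuous in $(\mu,\vartheta)$. Indeed, $(a_i)$ and $(b_i)$ are continuous in $\ell^1$ by Scheff\'e's lemma, and each normalized measure is continuous where its normalizing constant is positive. Moreover, $\mu$ and $\mu^l$ can be coupled so that, outside an event of probability $\varepsilon_l$, the points of $X$ agree and the marks are within distance $2^{-l}$.

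For $\vartheta\neq\pi_2(\x)$, let $\Delta>0$ be the Prohorov distance between these two measures. Put $q_l:=2^{-l}+\varepsilon_l$, and let $(v_l)_{l\in\N}$ be the probability vector proportional to $2^{-l}e^{-q_l/\Delta}$. Let $R(\x,\vartheta)$ be the class of $(X,r,\sum_lv_l\mu^l)$, and put $R(\x,\pi_2(\x)):=\x$. Embedding a convergent sequence into a common space shows that $R$ is continuous where $\vartheta\ne\pi_2(\x)$.

It remains to consider $(\x,\vartheta)\to(\x_0,\pi_2(\x_0))$. Given $\varepsilon>0$, choose $l_0$ with $2^{-l_0}<\varepsilon$. Since $\varepsilon_{l_0}\to0$, we eventually have $q_{l_0}<\varepsilon$. The indices $l$ with $q_l>2\varepsilon$ then have total weight at most $2^{l_0}e^{-\varepsilon/\Delta}$. The above couplings give
\[
\dM(R(\x,\vartheta),\x)\le2\varepsilon+2^{l_0}e^{-\varepsilon/\Delta}.
\]
As $\Delta\to0$ and $\varepsilon$ is arbitrary, $R(\x,\vartheta)\to\x_0$.
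\end{proof}

\subsection{Splitting individuals}
Kliem and L\"ohr \cite{KL15} prove that $\M^I_\fct$ is dense by adding a small truncation of $r_I$ to the metric. This does not preserve trees, so we first encode the marks by random labels in an ultrametric space.

\begin{lemma}[Splitting]\label{l:split}
Let $\Sp\in\{\M^I,\T^I,\U^I\}$ and $N\in\N$. There is a continuous map $\Sigma_N:\Sp\times[0,1]\to\Sp$ with $\Sigma_N(\x,0)=\x$ such that, for $t>0$ and $\y:=\Sigma_N(\x,t)$,
\begin{enumerate}
\item[(i)] $\pi_2(\y)=\pi_2(\x)$ and $\dM(\x,\y)\le6t$,
\item[(ii)] $\y\in\Sp_\fct$,
\item[(iii)] $\nu^\y(r_{12}<t)\le1/N$, where $r_{12}$ is the distance of the first two sampled points.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge a model of $\x$ by independent variables $V,V_0,V_1,\dots$, uniform on $[0,1)$. Define labels
\[
L_0:=\lfloor NV_0\rfloor,\qquad L_l:=\min\{i:\chi_{l,1}(\kappa)+\dots+\chi_{l,i}(\kappa)>V_l\},\quad l\ge1 .
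\]
Let $\rho(\omega,\omega'):=2^{-l}$, where $l\ge0$ is the first index at which the labels of $\omega$ and $\omega'$ differ, and $\rho(\omega,\omega'):=0$ if there is no such index. This is a separable pseudo-ultrametric with $\Pp^{\otimes2}(\rho<1)=1/N$. Since $\chi_{l,L_l}(\kappa)>0$ and $r_I\le1$, we have $r_I(\kappa(\omega),\kappa(\omega'))\le2\rho(\omega,\omega')$.

We shall define a separable pseudo-metric $r'$ of the type required for $\Sp$ such that
\begin{equation}\label{eq:split}
r'\ge t\rho,\qquad|r'-r|\le6t,
\end{equation}
and put $\Sigma_N(\x,t):=[\Pp,r',\kappa]$. Then (i) follows from Lemma~\ref{l:models}(3), and (iii) is immediate. Assertion (ii) holds because $\kappa$ is $(2/t)$-Lipschitz for $r'$.

For $\Sp=\M^I$ and $\Sp=\U^I$, take $r':=r\vee t\rho$.

For $\Sp=\T^I$, let $h$ be the canonical height, and round it at random:
\[
\hat h:=t\lfloor h/t+V\rfloor+t\in(h,h+2t).
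\]
Define
\[
\sigma(\omega,\omega'):=\begin{cases}\hat h(\omega)+t\rho(\omega,\omega')&\text{if }\hat h(\omega)=\hat h(\omega'),\\ \hat h(\omega)\vee\hat h(\omega')+t&\text{otherwise.}\end{cases}
\]
This is a merge function. For three points with the same value of $\hat h$, this is the ultrametric inequality for $\rho$. Otherwise, $\max\{\sigma(\omega,\omega'),\sigma(\omega',\omega'')\}$ equals $t$ plus the largest of the three values of $\hat h$, which bounds $\sigma(\omega,\omega'')$.

Put $m:=m^h\vee\sigma$ and $r':=d_m$, so that $r'$ is tree-like. We have $m(\omega,\omega)=\hat h(\omega)$ and $m^h\le m\le m^h+3t$, whence $-4t\le r'-r\le6t$. Also $r'\ge d_\sigma\ge2t\rho$. This proves \eqref{eq:split}. On each of the countably many level sets of $\hat h$ we have $r'\le r\vee2t\rho$, so $r'$ is separable.

Continuity of $\Sigma_N$ at $t=0$ follows from (i). For $t_j\to t>0$, take coupled models for $\x_j\to\x$, and use the same uniform variables for all $j$. Almost surely, $V_l$ is not one of the partial sums defining $L_l$. So each label eventually agrees with that of the limit, and $\rho_j\to\rho$ almost surely. In the case of $\T^I$, the number $h/t+V$ is almost surely not an integer. By Lemma~\ref{l:height}, $\lfloor h_j/t_j+V\rfloor=\lfloor h/t+V\rfloor$ with probability tending to one. In all cases $r_j'\to r'$ in probability, and Lemma~\ref{l:models}(1) applies.
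\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{ss:pT2}
Let first $\Sp\in\{\M^I,\T^I,\U^I\}$. By Propositions~\ref{p:M} and~\ref{p:TU}, $f$ has a continuous extension $F_0:Z\to\Sp$. The map $R$ of Lemma~\ref{l:remark} preserves $\Sp$, so $F(z):=R(F_0(z),g(z))$ has the required properties.

If $f$ takes values in $\Sp_\fct$, choose a continuous $t:Z\to[0,1]$ whose zero set is $C$. By Lemma~\ref{l:split}, $z\mapsto\Sigma_1(F(z),t(z))$ is an extension of $f$ with values in $\Sp_\fct$ and mark distribution $g$. \qed

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T3}}\label{ss:pT13}
We use the following results from infinite-dimensional topology, where $Q:=[0,1]^\N$.
\begin{enumerate}
\item[(a)] (Toru\'nczyk \cite{Tor81,Tor85}) A separable metrizable space $S$ is an $\ell^2$-manifold iff it is a Polish ANR with the \emph{discrete approximation property}. The latter means that for every continuous $f:\N\times Q\to S$ and every open cover $\mathcal U$ of $S$ there is a continuous $g:\N\times Q\to S$ with two properties: for each $(n,q)$, some member of $\mathcal U$ contains both $f(n,q)$ and $g(n,q)$; and the sets $g(\{n\}\times Q)$ are disjoint and form a locally finite family.
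\item[(b)] (Toru\'nczyk \cite{Tor74}) If $A$ is a Polish ANR, then $A\times\ell^2$ is an $\ell^2$-manifold.
\item[(c)] (Henderson and Schori \cite{HS70}) Homotopy equivalent $\ell^2$-manifolds are homeomorphic.
\end{enumerate}

\begin{proposition}[Discrete approximation]\label{p:dap}
For each $\Sp$ in \eqref{eq:six} and each non-empty $A\subseteq\Mone(I)$, the space $\Sp_A$ has the discrete approximation property.
\end{proposition}

\begin{proof}
Given $f$ and $\mathcal U$, choose a continuous $\varepsilon:\Sp_A\to(0,1]$ such that the ball of radius $7\varepsilon(\x)$ around $\x$ in $\Sp_A$ lies in a member of $\mathcal U$. For integers $N_n\ge n$ to be chosen, put
\[
t(n,q):=\varepsilon(f(n,q)),\qquad g(n,q):=\Sigma_{N_n}\big(f(n,q),t(n,q)\big).
\]
Here $\Sigma_N$ is the map of Lemma~\ref{l:split} for the corresponding space $\M^I$, $\T^I$ or $\U^I$. By that lemma, $g$ takes values in $\Sp_A$, and some member of $\mathcal U$ contains both $f(n,q)$ and $g(n,q)$. For $s>0$, the function
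\[
\Phi_s(\y):=\int(1-r_{12}/s)_+\,d\nu^\y
\]
is continuous on $\M^I$, and it is strictly positive by separability of the underlying spaces. By Lemma~\ref{l:split}(iii),
\begin{equation}\label{eq:Phi}
\Phi_s(g(n,q))\le1/N_n\qquad\text{for }s\le t(n,q).
\end{equation}

Let $s_n:=\min_qt(n,q)>0$. Inductively, choose $N_n$ so large that $\Phi_{s_n}>1/N_n$ on the compact set $g(\{1,\dots,n-1\}\times Q)$. By \eqref{eq:Phi}, the sets $g(\{n\}\times Q)$ are disjoint.

If they are not locally finite, then $g(n_j,q_j)\to\y\in\Sp_A$ for some $n_j\to\infty$ and $q_j\in Q$. As $\Phi_s(\y)>0$ for all $s>0$, \eqref{eq:Phi} forces $t(n_j,q_j)\to0$. By Lemma~\ref{l:split}(i), $f(n_j,q_j)\to\y$. But then $t(n_j,q_j)\to\varepsilon(\y)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Theorem~\ref{T2} with $Z=A$ and $C=\emptyset$ gives a continuous $\iota:A\to\Sp_A$ with $\pi_2\iota=\mathrm{id}$. Thus $A$ is homeomorphic to a retract of $\Sp_A$. Retracts of Polish ANRs are Polish ANRs, and likewise for ARs. This proves both ``only if'' assertions.

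Conversely, let $A$ be a Polish ANR. Then $\Sp_A$ is a $G_\delta$-subset of $\Sp$, hence Polish by Remark~\ref{rem:polish}. Given a continuous $f:C\to\Sp_A$ on a closed subset of a metrizable space, extend $\pi_2f$ to a map from a neighbourhood of $C$ into $A$, and apply Theorem~\ref{T2} on this neighbourhood. This shows that $\Sp_A$ is an ANR. By Proposition~\ref{p:dap} and (a), it is an $\ell^2$-manifold.

Next, apply Theorem~\ref{T2} with $Z=\Sp_A\times[0,1]$, $C=\Sp_A\times\{0,1\}$ and $g(\x,s)=\pi_2(\x)$. This yields a homotopy in $\Sp_A$ from the identity to $\iota\pi_2$. Hence $\Sp_A$ is homotopy equivalent to $A$, and (b) and (c) give $\Sp_A\cong A\times\ell^2$. If $A$ is an AR, it is contractible, and (c) gives $\Sp_A\cong\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Theorem~\ref{T3}(2) to the Polish AR $A=\Mone(I)$.
\end{proof}

\end{document}
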